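\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\bb}{{\mathfrak b}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
\large\bf The optimal codimension bound for \\ non-rigid Fano double hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
For every $M\geqslant 10$, the $M$-dimensional Fano double hypersurfaces of index one are factorial, terminal and birationally superrigid outside a set of codimension at least $\binom{M-1}{2}$ in the space of equations. This bound is attained exactly for double quadrics. If $d$ is the smaller of the degrees of the two equations and $d=o(\sqrt M)$, the codimension is asymptotic to $M^d/d!$. The proof rests on an $8n^2$-inequality for singular points, stated in terms of the Jacobian ideal of a general section.

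Bibliography: 19 titles.
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over ${\mathbb C}$. Let $M\geqslant 10$ and $m,l\geqslant 2$, where $m+l=M+1$, and set $d=\min(m,2l)$. Let ${\cal F}$ be the linear space of pairs $(g,h)$ of forms of degrees $m$ and $2l$ on $\PP=\PP^{M+1}$. A pair defines the scheme
$$
V=\{g=0,\ u^2=h\}\subset\PP(1^{M+2},l)
$$
and the double cover $\sigma\colon V\to G=\{g=0\}\subset\PP$. Let $H$ be the pull back of the hyperplane class.

Denote by ${\cal F}_{\rm srig}$ the set of pairs for which $V$ is a birationally superrigid factorial Fano variety with terminal singularities and $\mathop{\rm Pic}V={\mathbb Z}H$. Set
$$
\xi(m,l)=\codim\left(\overline{{\cal F}\setminus{\cal F}_{\rm srig}}\subset{\cal F}\right).
$$
Eckl and Pukhlikov \cite{EP} proved that $\xi(m,l)\geqslant\binom{M-8}{2}+12$. We find the best possible bound in terms of $M$, in the whole range of their theorem.\medskip

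{\bf Theorem 1.} {\it {\rm (i)} If $m=2$, then $\xi(m,l)=\binom{M-1}{2}$. The only component of this codimension is the set $\{\rk g\leqslant 4\}$.

{\rm (ii)} If $m\geqslant 3$, then $\xi(m,l)\geqslant\binom{M}{2}$.}\medskip

A general $V$ with $\rk g=4$ carries a pencil of Fano varieties, so the bound is also optimal for the absence of rationally connected fibrations. The second theorem takes the degrees into account.\medskip

{\bf Theorem 2.} {\it If $M\geqslant 30d$, then
$$
\binom{M-10d}{d}\leqslant\xi(m,l)\leqslant\binom{M+d}{d}.
$$
If $M<30d$, then the same upper bound holds and $\xi(m,l)\geqslant 2^{\lfloor M/30\rfloor}$.}\medskip

Both binomial coefficients are equal to $(1+O(d^2/M))M^d/d!$ when $d^2\leqslant M$, which gives\medskip

{\bf Corollary 1.} {\it If $d^2/M\to 0$, then $\xi(m,l)\sim M^d/d!$.}\medskip

We do not determine the exact value of $\xi(m,l)$ for $m\geqslant 3$.\bigskip

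{\bf 0.2. The regularity conditions.} Let $o\in V$ and $p=\sigma(o)$. On a chart $\{x_0\neq 0\}$ choose affine coordinates $z_1,\dots,z_{M+1}$ centred at $p$, and set $y=u/x_0^l$. Then $V$ is given in $\Af^{M+2}_{z,y}$ by $g=f=0$, where
$$
g=q_1+\dots+q_m,\qquad f=y^2-h,\qquad h=w_0+\dots+w_{2l},
$$
and $q_i,w_i$ are forms of degree $i$ in $z$. By $\Sing V$ we mean the set where $dg\wedge df=0$. Non-singular points are said to be of type 0. Singular points are of four types:
$$
\begin{array}{ll}
\mbox{type 1: } w_0\neq 0,\ q_1\equiv 0; & \mbox{type 2: } w_0=0,\ q_1\not\equiv 0,\ w_1\in{\mathbb C}q_1;\\
\mbox{type 3: } w_0=0,\ q_1\equiv 0,\ w_1\not\equiv 0;\quad & \mbox{type 4: } w_0=0,\ q_1\equiv w_1\equiv 0.
\end{array}
$$
At a point of type 1 write $\sqrt h=\Phi_0+\Phi_1+\dots$, where $\Phi_0=y(o)$ and $\Phi_i$ is a form of degree $i$. Note that $\Phi_i-w_i/(2\Phi_0)$ depends only on $\Phi_0,w_1,\dots,w_{i-1}$.

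Let $V_k$ be the section of $V$ by a general affine subspace $\Pi\ni o$ of dimension $k+2$ in $\Af^{M+2}$. Let $\m$ be the maximal ideal of $o$. The Jacobian ideal $\Jac_{V_k}$ is generated by the $2\times 2$ minors of the Jacobian matrix of $(g,f)|_\Pi$. Our basic condition is
\begin{center}
$J(k,\theta)$: \ the integral closure of $\Jac_{V_k}$ in ${\cal O}_{o,V_k}$ contains $\m^\theta$.
\end{center}
A non-singular point satisfies $J(k,0)$. A condition at a point is regarded as satisfied if it holds for at least one choice of the affine coordinates. We use three lists of conditions.\medskip

{\bf List 1} (for $m=2$).

(R1.1) $\rk g\geqslant 5$ and $\dim\Sing V\leqslant M-4$. If $\rk g=5$, then $h|_{\Sing G}\not\equiv 0$.

(R1.2) There is no 2-plane in $\PP$ on which $h$ is the square of a form (possibly zero).

(R1.3) Points of types 1, 2 satisfy $J(3,1)$. Points of types 3, 4 satisfy $J(3,1)$ or $J(4,2)$.\medskip

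{\bf List 2} (for $m\geqslant 3$).

(R2.1) $\dim\Sing V\leqslant M-6$, and the points of type 4 form a set of dimension at most $M-8$.

(R2.2) Points of types 1, 2, 3 satisfy $J(5,2)$. Points of type 4 satisfy $J(5,2)$ or $J(7,4)$.

(R2.3) At a point of type 4 the set $\{q_2=y^2-w_2=0\}\subset\PP^{M+1}$ contains no linear subspace of dimension $M-3$.

(R2.4) If $m\geqslant 5$, the following sequence is regular, where $s=\lceil l/4\rceil$:
$$
\begin{array}{llll}
\mbox{types 0, 2:} & q_1,q_2,\dots,q_m;\quad & \mbox{type 1:} & q_2,\dots,q_m,\Phi_{l+1},\dots,\Phi_{l+s};\\
\mbox{type 3:} & w_1,q_2,\dots,q_m; & \mbox{type 4:} & q_2,\dots,q_m.
\end{array}
$$

{\bf List 3} (for an integer $e$ with $3\leqslant e\leqslant d$ and $M\geqslant 30e$; here $k=11e-2$).

(R3.1) $\dim\Sing V\leqslant M-k-3$.

(R3.2) Every point satisfies $J(k,2e-2)$.

(R3.3) Either $m=e$, or $\dim\Sing G\leqslant e-1$.\medskip

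{\bf Theorem 3.} {\it A pair satisfying all conditions of one of these lists belongs to ${\cal F}_{\rm srig}$.}\bigskip

{\bf 0.3. The structure of the paper.} Section 1 contains the local inequalities and the proof of Theorem 3. In Section 2 we bound the codimension of the set of pairs violating each condition and deduce Theorems 1 and 2. The condition $J(k,\theta)$ suits both tasks. It controls the change of discrepancies under a general projection, and its failure imposes many linear conditions on the tangent space of a family. It also admits quadratic points of rank 3 and 4, which cannot all be discarded in codimension $\binom{M-1}{2}$.\bigskip

{\bf 0.4. Historical remarks.} General non-singular double hypersurfaces were shown to be superrigid in \cite{P00}, which is the source of the hypertangent divisors obtained from $\sqrt h$. For arbitrary non-singular ones of large dimension see \cite{Z2}. For $m=2,3$ and non-singular $G$, Johnstone \cite{J} obtained the bounds $\binom{M-4}{2}+1$ and $\binom{M-6}{2}+1$. The theorem of \cite{EP} relies on the inequality of \cite{P17}, which for quadratic points needs rank at least 7. For hypersurfaces of degree $M$ in $\PP^M$, Pukhlikov \cite{P24} admitted points of rank 3 and reached $\binom{M-1}{2}+1$.

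Several of our tools are borrowed. The condition $J(k,\theta)$ is a variant of de Fernex's singularities of type $(\delta,\nu)$, and Lemma 1.1 is modelled on his argument \cite{dF}. Lemma 1.2 is a version of the projection inequalities of \cite{dFEM} and \cite[Theorem 2.5]{dFM}; we prove it because we also need special projections. The comparison of the colength of a multiplier ideal with the number of sections comes from \cite{dF,Z1,LZ}. The computation in Proposition 2.3 is the one behind Teissier's idealistic Bertini theorem \cite{T}.

\section{Proof of birational superrigidity}

In this section we prove Theorem 3. In all three cases $V$ and its affine cone are complete intersections, non-singular in codimension 3. By Grothendieck's theorem \cite{CL} they are factorial. Hence $\mathop{\rm Cl}V=\mathop{\rm Pic}V={\mathbb Z}H$, $K_V=-H$ and $H^M=2m$. For an effective cycle $Y$ on $V$ we have
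$$
\mult_oY\leqslant\mult_p\sigma_*Y\leqslant\deg Y,
$$
where the degree is taken with respect to $H$. We freely use inversion of adjunction for normal local complete intersections \cite{EM}. In particular, if a pair $(X,{\mathfrak a}^c\m^j)$ is not log canonical (lc) at $o$, then the restriction of ${\mathfrak a}^c$ to a normal section of $X$ by at least $j$ hypersurfaces through $o$ is not lc at $o$.\bigskip

{\bf 1.1. Local inequalities.} Let $X$ be either $V$ or its section by general hyperplanes of $\PP$ through $p$, and let $N=\dim X$. If $3\leqslant k<N$, the image of $\Pi$ in the $z$-space has dimension $k+2\leqslant N+1$. So a general $k$-dimensional section of $X\subset\Af^{N+2}$ through $o$ is a general $V_k$. These sections are normal.

A divisorial valuation $v$ is a positive integral multiple of some $\ord_E$. Let $A(v)$ be its log discrepancy on $X$, and let $\widehat A(v)=A(v)+v(\Jac_X)$ be its Mather log discrepancy.\medskip

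{\bf Lemma 1.1.} {\it Assume $J(k,\theta)$ at $o$. Let ${\mathfrak a}\neq 0$ be an ideal on $X$ such that $(V_k,{\mathfrak a}^c)$ is not lc at $o$. Then there is a divisorial valuation $v$ with centre $o\in X$ such that
$$
\widehat A(v)<c\,v({\mathfrak a})+(N-k+\theta)\,v(\m),
$$
and whose centre on the blow up of $o$ has dimension at least $N-k$.}\medskip

{\bf Proof.} Take a log resolution of ${\mathfrak a}\cdot\m\cdot\Jac_X$, with the normal crossing divisor $\sum E_i$. The strict transform $\widetilde V_k$ is cut out by $N-k$ general members of a free linear system, so it is transversal to all strata. By adjunction there are an index $i$ and a point $x\in E_i\cap\widetilde V_k$ over $o$ such that $v=\ord_{E_i}$ satisfies
$$
A(v)<c\,v({\mathfrak a})+(N-k)\,v(\m).
$$
Replace $v$ by the monomial valuation with a large integral weight on $E_i$ and weight 1 on the other $E_j\ni x$. The inequality still holds, and the centre is now $o$.

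An arc in $\widetilde V_k$ through $x$ with these orders of contact has the same orders on $\m$ and $\Jac_X$ as $v$. Since $\Jac_{V_k}\subset\Jac_X{\cal O}_{V_k}$, we get $v(\Jac_X)\leqslant\theta v(\m)$. Finally, the image of the stratum of $x$ in the projectivized tangent space meets a general subspace of codimension $N-k$. Q.E.D.\medskip

{\bf Lemma 1.2.} {\it Let $v$ be a divisorial valuation with centre $o$. Then $\widehat A(v)\geqslant Nv(\m)$. Further, let $Z$ be the cycle of a subscheme $\{F_1=F_2=0\}$ of codimension 2 in the affine part of $X$, and $\lambda=\min v(F_i)$. Let $\pi\colon X\to\Af^{N-1}$ be given by general linear functions vanishing at $o$, either of $(z,y)$ or of $z$ alone. Let $\delta$ be the equation of the divisor $\pi_*Z$, and $a$ the log discrepancy on $\Af^{N-1}$ of the restriction of $v$. Then $v(\m)\leqslant a<\widehat A(v)$, and for all $c>0$}
$$
\frac{c^2}{4}\,v(\delta)\geqslant c\lambda-\widehat A(v)+a.
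$$

{\bf Proof.} Let $\pi=(\zeta_1,\dots,\zeta_{N-1})$, and let $\zeta=\zeta_N$ be one more general linear function of $(z,y)$ vanishing at $o$. In both cases the possible products $d\zeta_1\wedge\dots\wedge d\zeta_N$ span all constant $N$-forms on $\Af^{N+2}$. So the ratio of this product to a generator of $\omega_X$ has value $v(\Jac_X)$. Thus $\widehat A(v)$ is the log discrepancy of the restriction of $v$ to $\Af^N$, and it is at least $\sum v(\zeta_i)\geqslant Nv(\m)$. Similarly, $a\geqslant v(\m)$.

Let $R\subset{\mathbb C}(\Af^{N-1})$ be the valuation ring of $v$, with a uniformizer $\varpi$. Set $\rho=v(\varpi)$ and $b=\widehat A(v)-a$. Let $t_2,\dots,t_{N-1}\in R$ lift a transcendence basis of the residue field. For $0\neq F\in{\mathbb C}(\Af^N)$ the form
$$
d\log\varpi\wedge d\log t_2\wedge\dots\wedge d\log t_{N-1}\wedge d\log F
$$
has at most a simple pole along any divisor. For $v$ this means that
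\begin{equation}\label{der}
v(\partial F/\partial\zeta)\geqslant v(F)-b.
\end{equation}
In particular, $b\geqslant v(\zeta)>0$. We may now assume that $\lambda>0$.

Let ${\cal O}'=R[\zeta]_{(\varpi,\zeta)}$. Suppose that $F=\varpi^iF'\in{\cal O}'$, where $F'$ modulo $\varpi$ has order $j$ in $\zeta$. Then $\partial^jF/\partial\zeta^j$ is $\varpi^i$ times a unit, so $v(F)\leqslant i\rho+jb$ by (\ref{der}). Counting the pairs $(i,j)$ with $i\rho+jb<r$, we see that the ideal $\{v\geqslant r\}\subset{\cal O}'$ has colength at least $r^2/(2\rho b)$.

The map $\pi$ is flat at $o$, since $X$ is Cohen--Macaulay and the fibre is a curve. Let ${\cal O}$ be the local ring of $X\times_{\Af^{N-1}}\mathop{\rm Spec}R$ at the unique point over $o$. It is a two-dimensional domain dominated by $v$. It contains ${\cal O}'$ and has the same residue field. As $(F_1,F_2)^i\subset\{v\geqslant i\lambda\}$, the Hilbert--Samuel multiplicity of $(F_1,F_2){\cal O}$ is at least $\lambda^2/(\rho b)$. Hence so is the length of ${\cal O}/(F_1,F_2)$.

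The sheaf $\pi_*({\cal O}_X/(F_1,F_2))$ is coherent and Cohen--Macaulay of codimension 1. So it is locally the cokernel of a square matrix with determinant $\delta$. Its tensor product with $R$ has length $v(\delta)/\rho$ and has ${\cal O}/(F_1,F_2)$ as a direct summand. Therefore $v(\delta)\geqslant\lambda^2/b$, and $c^2\lambda^2/(4b)\geqslant c\lambda-b$. Q.E.D.\medskip

Let $D_1,D_2\in|nH|$ have no common components. Let $\bb$ be the ideal of $D_1\cap D_2$ and $Z=(D_1\circ D_2)$ its cycle, so that $\deg Z=2mn^2$. The symbol $+$ denotes the strict transform on the blow up of the point under consideration.\medskip

{\bf Proposition 1.3.} {\it Assume that $J(k,\theta)$ holds at $o$ and that $(V_k,\bb^c)$ is not lc at $o$.

{\rm (i)} If $\theta\leqslant k-2$, then $\mult_oZ>4/c^2$.

{\rm (ii)} If $\theta\leqslant k-3$, then either $\mult_oZ>8/c^2$, or the projectivized tangent cone of $Z$ at $o$ has a linear component $\Lambda\cong\PP^{M-3}$ with}
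$$
\mult_oZ+\mult_\Lambda Z^+>8/c^2.
$$

{\bf Proof.} Take $X=V$, a general projection $\pi$ in $(z,y)$, and $D=\frac{c^2}{4}\pi_*Z$. By Lemmas 1.1 and 1.2 the pair $(\Af^{M-1},D\cdot\m_0^{M-k+\theta})$ is not lc at the origin. The fibre $\pi^{-1}(0)$ meets $Z$ and its tangent cone only at $o$. Hence $\mu=\mult_0D$ equals $\frac{c^2}{4}\mult_oZ$. In case (i) the restriction of $D$ to a general line through $0$ is not lc, so $\mu>1$.

In case (ii) the restriction $D_S$ to a general plane $S\ni 0$ is not lc. Assume that $\mu\leqslant 2$. Then $(S^+,D_S^++(\mu-1)E_S)$ is not lc at some point $x$ of the exceptional line $E_S$. This gives $\mu+\mult_xD_S^+>2$ and, by inversion of adjunction, $(D_S^+\cdot E_S)_x>1$. So the component $\Lambda'\ni x$ of the projectivized tangent cone of $D$ has coefficient greater than 1. Since $\mu\leqslant 2$, it is a hyperplane, and $\mu+\mult_{\Lambda'}D^+>2$.

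A general projection maps the components of the projectivized tangent cone of $Z$ birationally onto distinct hypersurfaces of the same degrees. So $\Lambda'$ is the image of a unique component $\Lambda$, and $\Lambda$ is linear. The ideal of $\Lambda'$ pulls back to the ideal generated by the equations of the exceptional divisor and of the strict transform of a general hyperplane containing $\Lambda$. In the one-dimensional local rings of the components of $Z^+$ at $\Lambda$, this ideal is a reduction of the maximal ideal. By the projection formula, $\mult_{\Lambda'}D^+=\frac{c^2}{4}\mult_\Lambda Z^+$. Q.E.D.\bigskip

{\bf 1.2. Maximal singularities.} We will show that
$$
\ord_E\Sigma\leqslant n\,a(E,V)
$$
for every mobile system $\Sigma\subset|nH|$ and every exceptional divisor $E$ over $V$. Taking a system that passes through the centre of $E$, we then get $a(E,V)>0$, so $V$ is terminal. Superrigidity follows from the Noether--Fano inequality \cite[Chapter 2]{P13}.

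Assume that $\ord_E\Sigma>n\,a(E,V)$. Define $\bb$ and $Z$ by general $D_1,D_2\in\Sigma$. Let $B\subset V$ be the centre of $E$, $\kappa=\codim B$, and $o\in B$ a general point. Blowing up a component of the fibre of $E$ over $o$ shows that $(V,\bb^{1/n}\m^{\dim B+1})$ is not lc at $o$. Therefore
\begin{equation}\label{cut}
(V_k,\bb^{1/n})\ \mbox{for}\ k<\kappa\quad\mbox{and}\quad(X,\bb^{1/n})\ \mbox{for}\ N<\kappa\quad\mbox{are not lc at }o.
\end{equation}
If $B\not\subset\Sing V$, then $\mult_B\Sigma>n$, and for $\kappa\geqslant 3$ the classical inequality $\mult_BZ>4n^2$ holds \cite[Chapter 2]{P13}. For $\kappa=2$ we get $\mult_BZ>n^2$, so that $\deg B<2m$.

Consider the closed set
$$
\Theta=\{x\in G\mid\mult_x\sigma_*Z>2n^2\}.
$$
Pukhlikov's lemma \cite[Proposition 5]{P02} says that an effective cycle of class $rH^2$ on a non-singular hypersurface of dimension at least 5 has multiplicity at most $r$ along every surface. Note that $\sigma^{-1}(\Sing G)\subset\Sing V$. We set $\dim\emptyset=-1$.\medskip

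{\bf Proposition 1.4.} {\it If $\dim\Sing V\leqslant M-6$, then $\dim\Theta\leqslant\dim\Sing G+2$ and $\kappa\geqslant 4$.}\medskip

{\bf Proof.} For the first claim apply Pukhlikov's lemma to the section of $G$ by $\dim\Sing G+1$ general hyperplanes. If $\kappa=3$, then $\sigma(B)\subset\Theta$, which contradicts this claim.

A general 5-dimensional section of $V$ by hyperplanes of $\PP$ is non-singular. The link of its affine cone is 4-connected \cite{Ha}, so its fourth integral cohomology group is ${\mathbb Z}H^2$ by the Gysin sequence. If $\kappa=2$, then $2m$ divides $\deg B$, which is impossible. Q.E.D.\bigskip

{\bf 1.3. Double quadrics.} Assume List 1, so $\deg Z=4n^2$. Let $\kappa\geqslant 3$. By (R1.1), $\kappa\geqslant 4$ if $o$ is singular, and $\kappa\geqslant 5$ if $o$ is of type 3 or 4. So $\mult_oZ>4n^2$, either by the classical inequality or by (R1.3), (\ref{cut}) and Proposition 1.3 (i). This is a contradiction.

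Thus $\kappa=2$ and $\deg B\leqslant 3$. Suppose that $\sigma|_B$ is birational. A general projection of $\sigma(B)$ gives a finite birational map of $B$ onto a hypersurface of degree at most 3 in $\PP^{M-1}$. This hypersurface is covered by planes. Indeed, the lines through a point are given by equations of degrees at most $1,2,3$ in $\PP^{M-2}$, and such a set contains a line because $2(M-3)\geqslant 9$. The strict transform of a plane through a general point is a surface of degree 1 in $V$. It maps isomorphically onto a plane in $\PP$ on which $h$ is a square, contrary to (R1.2).

Hence $\sigma(B)$ is linear and $B=\sigma^{-1}(\sigma(B))$. A general $\PP^4$ cuts $G$ in a non-singular quadric and $\sigma(B)$ in a line $L$. The lines $L'$ meeting $L$ sweep out this quadric. For a general $L'$ the curve $\sigma^{-1}(L')$ has degree 2, has no component in $D_1$, and contains two general points of $B$. So $2n\geqslant 2\mult_B\Sigma>2n$, a contradiction.\bigskip

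{\bf 1.4. Hypertangent divisors.} Assume List 2.\medskip

{\bf Proposition 1.5.} {\it Let $Y$ be an effective cycle on $V$, of codimension 2 if $o$ is of type 4 and of codimension 3 otherwise. Then $\mult_oY\leqslant\frac4m\deg Y$.}\medskip

{\bf Proof.} We may assume that $m\geqslant 5$. Suppose that sections $S_1,\dots,S_r$ of degrees $j_1\leqslant\dots\leqslant j_r$, where $r<M$, form a regular sequence at $o$, and $S_i\in\m^{j_i+1}$. Combinations of $S_1,\dots,S_i$, with forms in $z$ as coefficients, give a subsystem of $|j_iH|$. Its equations lie in $\m^{j_i+1}$, and its base locus has codimension $i$ at $o$. Intersect $Y$ successively with general members of these systems for $i>\codim Y$, keeping the components through $o$. We get
$$
\mult_oY\cdot\prod_{i>\codim Y}\frac{j_i+1}{j_i}\leqslant\deg Y.
$$

For types 0 and 2 take $q_1+\dots+q_j$ with $1\leqslant j<m$. For type 3 replace the first of these by $w_1=y^2-w_2-\dots\in\m^2$. For type 4 omit the first. In each case the sequence is regular by (R2.4), and the product equals $\prod_{j=4}^{m-1}\frac{j+1}{j}=\frac m4$.

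For type 1 take $q_2+\dots+q_j$ with $2\leqslant j<m$, and $y-\Phi_0-\dots-\Phi_j$ with $l\leqslant j<l+s$. All forms listed in (R2.4) vanish on the tangent cone of the common zero set, so the sequence is regular. If $l\leqslant 4$, then $s=1$, we omit the degrees $2,3,l$, and the product is $\frac m4$. If $l\geqslant 5$, it is $\frac m5\cdot\frac{l+s}{l}\geqslant\frac m4$. Q.E.D.\medskip

By Proposition 1.4, (R2.1), (R2.2) and (\ref{cut}), we can apply Proposition 1.3 (ii) with $c=1/n$ and $(k,\theta)$ equal to $(3,0)$, $(5,2)$ or $(7,4)$. If $o$ is of type 4, then (R2.3) excludes the component $\Lambda$. So $\mult_oZ>8n^2=\frac4m\deg Z$, contrary to Proposition 1.5.

For the other types take a general hyperplane $H_o\ni p$ in $\PP$. If the second alternative of Proposition 1.3 (ii) holds, require its equation to vanish on $\Lambda$. The base locus of these hyperplanes is a linear space of dimension at most $M-2$. The hypersurface $G$ contains no $\PP^{M-2}$, since otherwise $g=\sum_{i=0}^2x_ig_i$ and $\dim\Sing G\geqslant M-5$. So $Y=(Z\circ\sigma^*H_o)$ is an effective cycle of codimension 3 and degree $2mn^2$. Its multiplicity at $o$ is at least $\mult_oZ$, and in the second alternative at least $\mult_oZ+\mult_\Lambda Z^+$. Thus $\mult_oY>8n^2$, again contrary to Proposition 1.5.\bigskip

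{\bf 1.5. Large dimension.} Assume List 3, with $k=11e-2$ and $\theta=2e-2$. At any point of $V$ the section $V_k$ has at most an isolated singularity. The first claim of Lemma 1.2 holds for $V_k$ with the same proof. So $A(v)\geqslant(k-\theta)v(\m)>0$ for valuations of $V_k$ centred at this point. By inversion of adjunction $V$ is klt.

By Proposition 1.3 (i), the pair $(V,\bb^{7/(5n)})$ is lc outside $\sigma^{-1}(\Theta)$, because $4\cdot\frac{25}{49}>2$. Hence $(V,\bb^{4/(3n)})$ is klt there. Moreover, $\mult_oZ>4n^2$: for singular $o$ this follows from (R3.1), (\ref{cut}) and Proposition 1.3 (i). So $\sigma(B)\subset\Theta$, and Proposition 1.4 gives
$$
\dim B\leqslant\dim\Theta\leqslant\dim\Sing G+2\leqslant M-k-1.
$$

{\bf The case $\dim\Sing G\leqslant e-1$.} Take $X$ of dimension $N=M-e-2<\kappa$. The multiplier ideal ${\cal I}$ of $(X,\bb^{4/(3n)})$ has finite cosupport, and $K_X=(e+1)H$. Nadel vanishing \cite[Section 9.4]{L} gives $H^1(X,{\cal I}((e+3)H))=0$, so
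\begin{equation}\label{len}
\dim{\cal O}_X/{\cal I}\leqslant h^0(X,(e+3)H)\leqslant 2\binom{M+2}{e+3}\leqslant 2\binom{M+2}{2e}.
\end{equation}

By (\ref{cut}) some valuation centred at $o$ has $v(\bb)>nA(v)$. Then $v({\cal I})>\frac{4}{3n}v(\bb)-A(v)>\frac13A(v)$. So $(X,{\cal I}^3)$ and $(V_k,{\cal I}^3)$ are not lc at $o$. Now let $v$ be given by Lemma 1.1 for ${\cal I}^3$. Since $\widehat A(v)\geqslant Nv(\m)$, we get
$$
v({\cal I})>\tfrac13(k-\theta)v(\m)=3e\,v(\m).
$$
There are $N-k+1=M-12e+1$ linear functions of value $v(\m)$ whose ratios to one of them are algebraically independent in the residue field of $v$. A non-zero polynomial of degree at most $3e$ in these functions has value at most $3e\,v(\m)$, so it is not in ${\cal I}$. As $M\geqslant 30e$, we obtain
$$
\dim{\cal O}_X/{\cal I}\geqslant\binom{M-9e+1}{3e}\geqslant 6^e\binom{M-9e+1}{2e}\geqslant 6^e\left(\frac23\right)^{2e}\binom{M+2}{2e}.
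$$
This contradicts (\ref{len}).\medskip

{\bf The case $m=e$.} Take $X$ of dimension $N=k+1$, lying over a subspace $P=\PP^{N+1}$. The cycle $\overline Z=\sigma_*(Z\circ X)$ has codimension 3 in $P$ and degree $2en^2$. General hyperplanes through $p$ preserve multiplicities away from $p$ \cite[Proposition 4.5]{dFEM}. So $\mult_x\overline Z\leqslant 2n^2$ outside a finite set.

For a general line $L\subset P$ let $\Delta_L$ be the equation, of degree $2en^2$, of the cone over $\overline Z$ with vertex $L$. Let ${\mathfrak c}\subset{\cal O}_P$ be the ideal generated by these forms. They are specializations of the Chow form, so any Zariski dense set of lines suffices to generate ${\mathfrak c}$. Set $j=\theta+1$ and consider the pair
\begin{equation}\label{chow}
\left(P,\ {\mathfrak c}^{3/(4n^2)}\,\m_p^{3j}\right).
\end{equation}

At a point $x$ of multiplicity $\mu>0$ on $\overline Z$, the initial forms of general $\Delta_L$ have degree $\mu$. Their common zero set is the tangent cone of $\overline Z$. So on a general 3-space through $x$ the integral closure of ${\mathfrak c}$ contains $\m_x^\mu$, and the log canonical threshold of ${\mathfrak c}$ at $x$ is at least $3/\mu$. Hence (\ref{chow}) is klt outside a finite set.

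We claim that (\ref{chow}) is not lc at $p$. As $\kappa>k$, Lemma 1.1 applies to $\bb^{1/n}$ and gives a valuation $v=q\ord_{E'}$. Apply Lemma 1.2 to projections in $z$ alone, in varying affine charts. For a dense set of lines $L$ we obtain
\begin{equation}\label{cone}
v(\Delta_L)>4n^2(a-j\,v(\m)).
\end{equation}
The integer $a$ lies between $v(\m)$ and $\widehat A(v)$, so we may assume that it does not depend on $L$.

Consider the arcs on a resolution of $X$ that meet $E'$ at a general point with multiplicity $q$. Let ${\cal C}$ be the cylinder of all arcs on $P$ congruent modulo $t^a$ to the image of one of them. Under the projection from $L$, the original arcs dominate the family of arcs associated with the restriction of $v$, which has codimension $a$ \cite{ELM}. The two remaining coordinates have $2a$ coefficients modulo $t^a$. So $\codim{\cal C}\leqslant 3a$.

As in (\ref{der}), a partial derivative on $\Af^{N-1}$ lowers $v$ by at most $a$. By Taylor's formula, each $\Delta_L$ in (\ref{cone}) has order at least $v(\Delta_L)$ on ${\cal C}$. Also $\ord_{\cal C}\m_p\geqslant v(\m)$. Therefore
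$$
\frac{3}{4n^2}\ord_{\cal C}{\mathfrak c}+3j\ord_{\cal C}\m_p>3a\geqslant\codim{\cal C}.
$$
For an lc pair on a non-singular variety the weighted order along a cylinder never exceeds its codimension \cite{ELM}. This proves the claim.

So the multiplier ideal ${\cal I}$ of (\ref{chow}) has non-empty finite cosupport. The degree of the boundary is $\frac32e+3j<11e=N+1$, and Nadel vanishing gives $H^1(P,{\cal I}(-1))=0$. Then $H^0(P,{\cal O}(-1))=0$ surjects onto $H^0({\cal O}_P/{\cal I})\neq 0$, which is absurd. Theorem 3 is proved.

\section{Estimates for the codimension}

{\bf 2.1. Large singular loci.} Let ${\cal Z}\subset{\cal F}$ be an irreducible subvariety, $K={\mathbb C}({\cal Z})$, and $(g,h)$ its generic point. The tangent space
$$
T=\{(\partial g,\partial h)\mid\partial\in\mathop{\rm Der}\nolimits_{\mathbb C}K\}\subset{\cal F}\otimes K,
$$
where $\partial$ acts on the coefficients, has the same codimension as ${\cal Z}$. Derivations extend to any extension of $K$. For a point or an arc $x$ of $V$ over such an extension, differentiating $g(x)=f(x)=0$ gives
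\begin{equation}\label{tan}
\bigl(-(\partial g)(x),\ (\partial h)(x)\bigr)=\bigl(dg_x(\partial x),\ df_x(\partial x)\bigr).
\end{equation}

{\bf Lemma 2.1.} {\it Let $U$ be a linear space of pairs of forms of degrees $i_1,i_2$, and $S$ an irreducible projective variety of dimension $b$. If all elements $(\tau,0)\in U$ vanish on $S$, then $\codim U\geqslant\binom{b+i_1}{b}$, and similarly for the second entry. If the values of $U$ span a space of dimension at most 1 at every point of $S$, then one of these two cases occurs.}\medskip

{\bf Proof.} A finite projection $S\to\PP^b$ shows that $S$ imposes at least $\binom{b+i}{b}$ conditions on forms of degree $i$. Two elements $(\tau_1,0)$ and $(0,\tau_2)$, neither vanishing on $S$, are independent at its general point. Q.E.D.\medskip

{\bf Proposition 2.2.} {\it The set of pairs for which the locus below has dimension at least $b$ has codimension at least the number indicated:}
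$$
\begin{array}{llll}
\Sing V: & \binom{b+d}{d};\qquad & \mbox{points of type 2:} & \binom{b+2l}{2l};\\[4pt]
\Sing G: & \binom{b+m}{m}; & \mbox{points of type 4:} & \binom{b+m}{m}+\binom{b+2l}{2l}.
\end{array}
$$

{\bf Proof.} Apply (\ref{tan}) at the generic point of a component of the locus. On $\Sing V$ the values of $T$ span at most a line. On $\Sing G$ the first entry vanishes. For type 2 the second entry vanishes whenever the first one does. For type 4 both vanish. Now use Lemma 2.1. Q.E.D.\bigskip

{\bf 2.2. Conditions at a point.} The group ${\rm GL}_{M+2}$ has two orbits on the set of possible points $o$: the orbit $\{u\neq 0\}$ of dimension $M+2$ and the orbit $\{u=0\}$ of dimension $M+1$. A condition violated at $o$ is violated in every system of coordinates. So we may fix $o$ and the coordinates, estimate the codimension in ${\cal F}$, and subtract the dimension of the orbit.

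Prescribing the type of $o$ imposes conditions on the 1-jets of $g$ and $h$ only. After the subtraction they contribute at least
\begin{equation}\label{net}
-M\ \mbox{ for type 0},\qquad 1\ \mbox{ for types 1, 2, 3},\qquad M+3\ \mbox{ for type 4}.
\end{equation}
Let $T_i$ be the space of components of degree $i$ of those elements of $T$ whose two entries vanish at $p$ to order at least $i$. Filtering $T$ by the order at $p$, we see that $\sum_{i=2}^d\codim T_i$ may be added to (\ref{net}).\medskip

{\bf Proposition 2.3.} {\it Assume that for a dense set of pairs in ${\cal Z}$ the point $o$ is singular of a given type and violates $J(k,\theta)$. Set $r=2$ for type 4 and $r=1$ otherwise. Set $\varepsilon=1$ for type 3 and $\varepsilon=0$ otherwise. Then for $2\leqslant i\leqslant\min(d,1+\theta/r)$}
$$
\codim T_i\geqslant\binom{M-k-\varepsilon+i}{i}.
$$

{\bf Proof.} Let $\Pi$ be generic over $K$, and let $\Omega$ be an algebraic closure of its field of definition over $K$. Equations of integral dependence spread out, so the inclusion in $J(k,\theta)$ fails over $\Omega$. By the valuative criterion there is an arc $x(t)=o+\eta t^\nu+\dots$ on $V\cap\Pi$, with $\eta\neq 0$, on which the Jacobian ideal has order greater than $\theta\nu$.

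The Jacobian matrix of $(g,f)|_\Pi$ along this arc has elementary divisors $t^{a_1},t^{a_2}$, where $a_2\leqslant a_1\leqslant\infty$. Here $a_1+a_2>\theta\nu$, and $a_2=0$ if $r=1$. Hence $a_1>(i-1)\nu$. So there is a row vector $\varphi(t)$ with $\varphi(0)\neq 0$ whose product with this matrix has order greater than $(i-1)\nu$.

Extend the derivations of $K$ to $\Omega$ so that they kill the coordinates of $\Pi$. Then $\partial x$ is parallel to $\Pi$ and has order at least $\nu$. By (\ref{tan}), for $(\tau_1,\tau_2)\in T$ the series $\varphi_1\tau_1(x)-\varphi_2\tau_2(x)$ has order greater than $i\nu$. Its coefficient at $t^{i\nu}$ shows that the values of $T_i$ at $\eta$ span at most a line.

The vectors of the tangent cone of $V$ with this last property form a closed cone defined over $K$. It meets the generic $\Pi$ non-trivially, so its dimension is at least $M-k+1$. For types 1, 2, 4 the tangent cone satisfies a homogeneous equation monic in $y-y(o)$, so its projection to the $z$-space is finite. For type 3 the projection lowers dimensions by at most 1. Apply Lemma 2.1 with $b=M-k-\varepsilon$. Q.E.D.\medskip

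{\bf Proposition 2.4.} {\it The pairs violating {\rm (R2.4)} form a set of codimension at least $\binom M2$.}\medskip

{\bf Proof.} By (\ref{net}) it suffices to find $\binom{M+1}{2}$ conditions for fixed $o$ and fixed 1-jets. The forms $q_j$ and $\Phi_j$ in question vary independently. Order the sequence by degree. Suppose that regularity first fails at a form of degree $j\geqslant 2$, and that the preceding forms define a set of dimension $b$ in $\PP^M$. This form vanishes on a component of that set, which imposes at least $\binom{b+j}{j}$ conditions, as in \cite{P98}. If $b\geqslant 2$ and $b+j\geqslant M+1$, we are done. This covers all types except type 1.

For type 1 let $s'$ be the number of forms $\Phi_i$ in the sequence with $i\leqslant j$. Then $b+j\geqslant M+2-s'$ and $b\geqslant l+1-s\geqslant 2$. So we may assume that $s'\geqslant 2$. Then $l\geqslant 5$, $b\geqslant 4$ and $j\geqslant 7$. Also $s\leqslant(M-1)/4$, since $l\leqslant M-4$. So $b+j\geqslant(3M+9)/4$, in particular $b+j\geqslant 10$, and
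$$
\binom{b+j}{j}\geqslant\binom{b+j}{4}\geqslant 4\binom{b+j}{2}\geqslant\binom{M+1}{2}.\qquad\mbox{Q.E.D.}
$$

{\bf 2.3. Upper bounds.} If $\mathop{\rm Cl}V={\mathbb Z}H$, then every member of $|H|$ is a prime divisor. The divisor $\{x_0=0\}$ is not prime if $g\in(x_0,x_1)$ or $h\in(x_0)$. These linear subspaces of ${\cal F}$ have codimensions $\binom{M-1+m}{m}$ and $\binom{M+2l}{2l}$. Hence $\xi(m,l)\leqslant\binom{M+d}{d}$.

For $m=2$ the translates of the first subspace fill the irreducible set $\{\rk g\leqslant 4\}$, of codimension $\binom{M-1}{2}$. For its general member, the general fibre of the map $(x_0:x_1)$ is a non-singular double cover of $\PP^{M-1}$ branched in degree $2M-2$, which is a Fano variety.\bigskip

{\bf 2.4. Proof of Theorem 1.} Let $m\geqslant 3$. Propositions 2.2 and 2.3, together with (\ref{net}), give the first four of the following bounds for the codimension of violation:
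$$
\begin{array}{ll}
\mbox{(R2.1), first part:} & \binom{M-2}{3},\\[3pt]
\mbox{(R2.1), second part:} & \binom{M-4}{3}+\binom{M-3}{4},\\[3pt]
\mbox{(R2.2), types 1, 2, 3:} & 1+\binom{M-4}{2}+\binom{M-3}{3},\\[3pt]
\mbox{(R2.2), type 4:} & M+3+\binom{M-3}{2}+\binom{M-4}{3},\\[3pt]
\mbox{(R2.3):} & M+3+2\binom{M-1}{2}-4(M-2).
\end{array}
$$
In the fourth line we use the failure of $J(5,2)$ for $i=2$ and that of $J(7,4)$ for $i=3$. For the fifth line note that the linear subspace is the graph of a linear function on an $(M-2)$-dimensional subspace of the $z$-space. It depends on $4(M-2)$ parameters and determines the restrictions of $q_2$ and $w_2$ to that subspace.

For $M=10$ the five numbers are $56,55,51,54,53$, and each grows by at least $M$ when $M$ is replaced by $M+1$. So they exceed $\binom M2$. Proposition 2.4 and Theorem 3 now give (ii).

Let $m=2$. By Subsection 2.3 and Theorem 3, it remains to show that the pairs with $\rk g\geqslant 5$ violating List 1 form a set of codimension greater than $\binom{M-1}{2}$.

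If $\dim\Sing V\geqslant M-3$, then the points of type 2 form a set of at least that dimension, and Proposition 2.2 gives $\binom{M+1}{4}$. The vanishing of $h$ on $\Sing G=\PP^{M-4}$ gives at least $\binom M4$. Since $l=M-1$, violation of (R1.2) has codimension at least
$$
\binom{2M}{2}-\binom{M+1}{2}-3(M-1)=3\binom{M-1}{2}.
$$
Proposition 2.3 gives $1+\binom{M-1}{2}$ for $J(3,1)$ at points of types 1, 2. For $J(4,2)$ at points of type 4 it gives $M+3+\binom{M-2}{2}=\binom{M-1}{2}+5$.

Finally, let $o$ be of type 3. Then $V$ is a hypersurface in the non-singular germ $\{f=0\}$, with quadratic part $q_2|_{\{w_1=0\}}$. If its rank is at least 4, then $V_3$ has an ordinary double point and $J(3,1)$ holds. Otherwise $\rk q_2=5$, and we may assume that
$$
q_2=z_1z_2+z_3^2+z_4^2+z_5^2,\qquad w_1=z_1.
$$
Eliminate $z_1=y^2-w_2-\dots$. On the kernel of the quadratic part, the cubic part of the equation is $z_2(y^2-\overline w_2)$, where $\overline w_2$ is the restriction of $w_2$ to $\{z_1=z_3=z_4=z_5=0\}$. If $\overline w_2\not\equiv 0$, this cubic has no multiple factors. Then $V_4$ has a singularity of type $D_4$, analytically a sum of three squares and two cubes, and $J(4,2)$ holds. The conditions $\rk q_2=5$ and $\overline w_2\equiv 0$ give codimension at least
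$$
1+\binom{M-3}{2}+\binom{M-2}{2}>\binom{M-1}{2}.
$$
This proves (i). Q.E.D.\bigskip

{\bf 2.5. Proof of Theorem 2.} The upper bound was shown in Subsection 2.3. Let $e$ and $k$ be as in List 3. Violation of (R3.1) or (R3.2) has codimension at least $\binom{M-10e}{e}$, by Proposition 2.2 with $b=M-11e$ and Proposition 2.3 with $i=e$. The condition (R3.3) always holds if $m=e$. Otherwise its violation has codimension at least $\binom{m+e}{e}$.

Let $M\geqslant 30d$. If $d=2$, use Theorem 1. If $d\geqslant 3$, take $e=d$. Then either $m=e$, or $e=2l$ and $m+e>M$. In both cases Theorem 3 gives $\xi(m,l)\geqslant\binom{M-10d}{d}$.

Let $M<30d$, and take $e=\lfloor M/30\rfloor<d$. If $e\geqslant 3$, both binomial coefficients are at least $\binom{2e}{e}\geqslant 2^e$. If $e\leqslant 2$, use Theorem 1. Q.E.D.

\begin{thebibliography}{99}\small

\bibitem{CL} F. Call and G. Lyubeznik, A simple proof of Grothendieck's theorem on the parafactoriality of local rings. Contemp. Math. {\bf 159} (1994).

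\bibitem{dF} T. de Fernex, Birational rigidity of singular Fano hypersurfaces. arXiv:1208.6073.

\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, Bounds for log canonical thresholds with applications to birational rigidity. Math. Res. Lett. {\bf 10} (2003).

\bibitem{dFM} T. de Fernex and M. Musta\c t\u a, The volume of a set of arcs on a variety. Rev. Roumaine Math. Pures Appl. {\bf 60} (2015).

\bibitem{EP} Th. Eckl and A. V. Pukhlikov, Effective birational rigidity of Fano double hypersurfaces. arXiv:1812.10980.

\bibitem{ELM} L. Ein, R. Lazarsfeld and M. Musta\c t\u a, Contact loci in arc spaces. Compos. Math. {\bf 140} (2004).

\bibitem{EM} L. Ein and M. Musta\c t\u a, Inversion of adjunction for local complete intersection varieties. Amer. J. Math. {\bf 126} (2004).

\bibitem{Ha} H. Hamm, Lokale topologische Eigenschaften komplexer R\"aume. Math. Ann. {\bf 191} (1971).

\bibitem{J} E. Johnstone, Birationally rigid singular double quadrics and double cubics. arXiv:1604.02560.

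\bibitem{L} R. Lazarsfeld, Positivity in Algebraic Geometry II. Springer, 2004.

\bibitem{LZ} Y. Liu and Z. Zhuang, Birational superrigidity and K-stability of singular Fano complete intersections. arXiv:1803.08871.

\bibitem{P98} A. V. Pukhlikov, Birational automorphisms of Fano hypersurfaces. Invent. Math. {\bf 134} (1998).

\bibitem{P00} A. V. Pukhlikov, Birationally rigid Fano double hypersurfaces. Sb. Math. {\bf 191} (2000).

\bibitem{P02} A. V. Pukhlikov, Birationally rigid Fano hypersurfaces. Izv. Math. {\bf 66} (2002).

\bibitem{P13} A. V. Pukhlikov, Birationally Rigid Varieties. Math. Surveys Monogr. {\bf 190}, AMS, 2013.

\bibitem{P17} A. V. Pukhlikov, The $4n^2$-inequality for complete intersection singularities. arXiv:1607.02921.

\bibitem{P24} A. V. Pukhlikov, Birationally rigid hypersurfaces with quadratic singularities of low rank. arXiv:2312.16310.

\bibitem{T} B. Teissier, The hunting of invariants in the geometry of discriminants. In: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

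\bibitem{Z1} Z. Zhuang, Birational superrigidity and K-stability of Fano complete intersections of index one. arXiv:1802.08389.

\bibitem{Z2} Z. Zhuang, Birational superrigidity is not a locally closed property. arXiv:1901.00078.

\end{thebibliography}

\end{document}
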